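# Lossless Multi-Scale Slack Encoding for Quantum Flow Scheduling in Multi-Beam Satellites

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum formulations of Multi-Beam Time–Frequency Slot Assignment (MB-TFSA) spend extra qubits on the slack of every power and queue constraint. Binary slack takes $L$ qubits for an $L$-bit capacity, and rescaling lowers this count only by giving up exactness. In this paper, we store the slack as an exponent and a short mantissa. The result is an exact 3-local penalty on $n$ decision variables with at most $\lceil 2\sqrt L\rceil+\lceil\log n\rceil$ slack qubits. We prove that this order is optimal among all 3-local penalties in the worst case. For locality $d$, we obtain $O(L^{1/(d-1)}+\log n)$ slack qubits, which is optimal among penalties whose terms involve at most two decision qubits. We also give an exact Quadratic Unconstrained Binary Optimization (QUBO) penalty with $O(n\sqrt{\log n})$ slack qubits for arbitrary real data, where binary slack can need $\Theta(n\log n)$. All results are analytical.

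## I. Introduction

A multi-beam satellite must divide its beams, channels and time slots among competing data flows. Each slot has a power budget, and each flow has a finite queue. Yan, Stenger and Gunlycke [1] expressed this task as a QUBO and solved small instances with the Quantum Approximate Optimization Algorithm (QAOA) [2]. They identified slack qubits as the main source of growth in the model and controlled their number by rescaling.

However, the known ways of handling a capacity constraint each have a cost. *First*, binary slack [3] is exact but uses one qubit per bit of the capacity. *Second*, scaled slack [1], [4] and unbalanced penalization [5] save qubits but need not preserve the optimum. *Third*, the slack-free penalties of Grange et al. [6] and of Mochida and Yasuda [7] are exact, but their degree grows with the number of variables.

Other recent methods change the setting. Van den Heuvel et al. [8] shorten the slack range using the fact that an optimal single knapsack is nearly full, or they solve a family of equality-constrained problems. In MB-TFSA, flows compete for resources, so an optimal schedule can leave most of a queue unserved. Oracle circuits [9] evaluate the inequality directly and do not produce a Hamiltonian of bounded locality.

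The closest lower bounds concern quadratic penalties. Boros, Crama and Rodríguez-Heck [10] proved logarithmic bounds for monomials and cardinality-type functions. Friedl et al. [11] proved that a $k$-bit compare gate needs $k-1$ auxiliary bits. They also describe a cubic comparison penalty with $k+1$ one-hot auxiliary bits. To our knowledge, no exact penalty of bounded degree for general knapsack constraints was known to use $o(L)$ slack qubits when $n$ is comparable to $L$.

**Our motivation** is that gate-model QAOA is not restricted to two-body terms. This raises two questions:

- *Lossless Reduction:* Can slightly higher locality remove most slack qubits while keeping every feasible schedule at zero penalty?
- *Optimality:* How many slack qubits does a given locality require?

In answering them, **this paper makes the following contributions:**

- We give an exact 3-local Hamiltonian for MB-TFSA with $O(\sqrt L+\log n)$ slack qubits per constraint, and extend it to every locality (Theorems 1 and 3).
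- We prove matching lower bounds. They cover all 3-local penalties and, at every fixed locality, all penalties that are quadratic in the decision variables (Theorems 4 and 5, Corollary 1).
- We reduce the worst-case slack of an ordinary QUBO from order $n\log n$ to $O(n\sqrt{\log n})$ (Theorem 2).

Examining a linear inequality at many rounding scales is a classical idea in threshold-circuit theory [12], [13], and Lemma 2 is a variant of it. The resulting slack counts and the lower bounds for degree three and above are the new part.

## II. Background and Problems

Throughout, logarithms are to base 2.

### A. Multi-Beam Satellite System

A **resource unit** $u\in U$ consists of a beam, a channel and a time slot. It consumes power $p_u$. The units of slot $s$ form the set $U_s$, with power budget $P_{\max}^{(s)}$. A **flow** $k\in K$ has priority $w_k$, backlog $C_k$, and rate $r_{ku}$ on unit $u$. All data are nonnegative.

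### B. Problem Formulation

Let $x_{ku}=1$ when unit $u$ serves flow $k$. MB-TFSA maximizes $\sum_{k,u}w_kr_{ku}x_{ku}$ subject to three families of constraints:

- **Resource Conflicts:** $\sum_k x_{ku}\le1$ for every $u$.
- **Power Budget:** $\sum_{u\in U_s}p_u\sum_kx_{ku}\le P_{\max}^{(s)}$ for every $s$.
- **Queue Capacity:** $\sum_{u\in U}r_{ku}x_{ku}\le C_k$ for every $k$.

We impose the queue limit over the whole horizon. A per-slot limit is handled identically. Each power or queue constraint is a knapsack inequality

$$\sum_{i=1}^n a_ix_i\le C,\qquad x\in\{0,1\}^n. \tag{1}$$

Unless stated otherwise, its data are nonnegative integers and $C<2^L$ with $L\ge1$. Rational data take this form after clearing denominators.

### C. Penalty Transformation

An **exact penalty** of degree $d$ with $m$ slack qubits is a real multilinear polynomial $Q(x,y)$ of total degree at most $d$ such that

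- $Q\ge0$ on $\{0,1\}^{n+m}$, and
- $\min_yQ(x,y)=0$ if and only if $x$ is feasible.

This is the notion used in [11]. Such a polynomial is a diagonal $d$-local Hamiltonian, and $d=2$ gives a QUBO. We call $Q$ **pairwise** if each monomial contains at most two decision variables. Every QUBO penalty is pairwise.

### D. Problem Size Reduction and Practical Considerations

Rescaling with an effective step $\Delta$ gives a penalty proportional to $(C-a\cdot x-\Delta\mu)^2$, with integer slack $\mu\ge0$. It can vanish only when the unused capacity is a multiple of $\Delta$.

For instance, take $C=1000$ and $\Delta=500$, as in the example of [1], and one flow with rates 700 and 350. The optimal load of 700 leaves a residual of magnitude at least 200. The infeasible load of 1050 leaves only 50, and it also has higher throughput. Hence no penalty weight makes the optimal schedule a ground state.

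Lossless changes of the data are limited as well. The following bound is classical [14].

**Lemma 1.** *Every inequality (1) with nonnegative real data has an equivalent integer form with $L\le\frac{n+1}2\log(n+1)+1$.*

*Proof.* Consider the pairs $(a',C')\ge0$ with $a'\cdot x\le C'$ for all feasible $x$ and $a'\cdot x\ge C'+1$ for all infeasible $x$. This polyhedron contains a large multiple of $(a,C)$ and lies in an orthant, so it has a vertex. The vertex solves a nonsingular system of order $n+1$ with entries in $\{0,\pm1\}$. Multiplying it by the absolute value of the determinant preserves all the inequalities. By Cramer's rule and Hadamard's inequality, the result has integer entries at most $(n+1)^{(n+1)/2}$. ∎

Håstad [15] showed that, for $n$ a power of two, some threshold function needs an integer weight of size $2^{(1/2-o(1))n\log n}$. After complementing variables, that function is a knapsack constraint. Weights above $C+1$ can be truncated, so its capacity must also be this large. Binary slack therefore takes $(\frac12-o(1))n\log n$ qubits for it, whichever integer form is used.

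## III. Methods

Our encodings keep many scaling factors available and let the slack qubits select one.

### A. Multi-Scale Rescaling

Fix integers $\nu=\lceil\log n\rceil$, $\beta\ge1$ and $J\ge1$ with $\nu+J\beta\ge L$. For $0\le j<J$, put $D_j=2^{j\beta}$ and define the rounded residual

$$R_j(x)=c_j-\sum_i a_{ji}x_i,\qquad c_j=\lfloor C/D_j\rfloor,\quad a_{ji}=\lceil a_i/D_j\rceil .$$

**Lemma 2.** *A point $x$ satisfies (1) if and only if $0\le R_j(x)<2^{\nu+\beta}$ for some $j$.*

*Proof.* Let $\sigma=C-a\cdot x$. There are at most $n+1$ roundings. Each lowers the residual by an amount in $[0,1)$, so

$$\sigma/D_j-2^\nu-1<R_j(x)\le\sigma/D_j. \tag{2}$$

If $R_j(x)\ge0$, then $\sigma\ge0$.

Conversely, suppose $\sigma\ge0$. Take the least $j\ge0$ with $\sigma<2^{\nu+(j+1)\beta}$. Since $\sigma<2^L$, we have $j<J$, and (2) gives $R_j(x)<2^{\nu+\beta}$. If $j=0$, then $R_0(x)=\sigma\ge0$. Otherwise $\sigma\ge2^\nu D_j$, so (2) gives $R_j(x)>-1$. As $R_j(x)$ is an integer, it is nonnegative. ∎

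### B. Higher-Order Encoding

Let $\rho\ge1$, $q\ge\rho$ and $J=\binom q\rho$. We use two registers:

1. **Mantissa:** $\nu+\beta$ qubits hold an integer $\mu\in[0,2^{\nu+\beta})$ in binary.
2. **Exponent:** $q$ qubits $t_1,\dots,t_q$ select one of the $\rho$-element subsets $T_0,\dots,T_{J-1}$ of $\{1,\dots,q\}$.

The penalty is

$$Q=\Big(\sum_{i=1}^q t_i-\rho\Big)^2+\sum_{j=0}^{J-1}\Big(\prod_{i\in T_j}t_i\Big)\big(R_j(x)-\mu\big)^2. \tag{3}$$

**Theorem 1.** *If $\nu+\beta\binom q\rho\ge L$, then (3) is an exact, integer-valued, pairwise penalty of degree $\rho+2$ with $q+\beta+\nu$ slack qubits. In particular:*

*(a) Degree 3 needs at most $\nu+\lceil2\sqrt L\rceil$ slack qubits, and at most $\nu+\lceil2\sqrt{L-\nu}\rceil$ when $L>\nu$.*

*(b) Degree $d\ge3$ needs at most $\nu+(d-1)\lceil L^{1/(d-1)}\rceil$ slack qubits.*

*Proof.* Every summand of (3) is a nonnegative integer. The first vanishes exactly when $t$ is the indicator of some $T_j$. In that case only the $j$th product is nonzero, and $Q=(R_j(x)-\mu)^2$. Lemma 2 now gives exactness. The degree and the pairwise property can be read from (3).

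For (a), take $\rho=1$. Given an integer $M\ge1$, split $\lceil2\sqrt M\rceil$ into two integers $q,\beta$ that differ by at most one. Then $q\beta=\lfloor(q+\beta)^2/4\rfloor\ge M$. Apply this with $M=L$ or $M=L-\nu$.

For (b), take $\rho=d-2$, $\beta=\lceil L^{1/(d-1)}\rceil$ and $q=\rho\beta$. Then $\beta\binom q\rho\ge\beta^{\rho+1}\ge L$. ∎

### C. Quadratic Encoding

For two-body hardware, we select the scale through gated copies of $x$. Introduce bits $t_j$ and $h_{ji}$ for $1\le j<J$ and $1\le i\le n$. Rosenberg's polynomial [16],

$$B(x,t,h)=xt-2h(x+t)+3h,$$

is nonnegative on bits and vanishes exactly when $h=xt$. Define

$$\widehat R=R_0(x)+\sum_{j\ge1}\Big[(c_j-c_0)t_j-\sum_i(a_{ji}-a_{0i})h_{ji}\Big],$$

$$Q=\sum_{j<j'}t_jt_{j'}+\sum_{j,i}B(x_i,t_j,h_{ji})+(\widehat R-\mu)^2. \tag{4}$$

**Theorem 2.** *Every inequality (1) has an exact QUBO penalty with at most $2\sqrt{(n+1)L}+\nu+1$ slack qubits. For arbitrary nonnegative real data, $(1+o(1))\,n\sqrt{2\log n}$ slack qubits suffice.*

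*Proof.* The form $\widehat R$ is affine, so (4) is quadratic. All its summands are nonnegative. The first two sums vanish exactly when at most one $t_j$ equals 1 and every $h_{ji}$ equals $t_jx_i$. Then $\widehat R=R_j(x)$ for the selected $j$, where $j=0$ if none is selected. Lemma 2 gives exactness.

The slack count is $(n+1)(J-1)+\beta+\nu$. Choose $J=\lceil\sqrt{L/(n+1)}\rceil$ and $\beta=\lceil L/J\rceil$. Then $(n+1)(J-1)\le\sqrt{(n+1)L}$ and $\beta\le\sqrt{(n+1)L}+1$. The claim for real data follows from Lemma 1. ∎

### D. Scheduling Hamiltonian

Let $Q_k$ be the penalty (3) for the queue of flow $k$. For slot $s$, construct (3) for the inequality $\sum_{u\in U_s}p_u\alpha_u\le P_{\max}^{(s)}$, and substitute $\alpha_u=\sum_kx_{ku}$ to obtain $Q_s$. Give each penalty its own slack registers, and set

$$H=-\sum_{k,u}w_kr_{ku}x_{ku}+\lambda\Big[\sum_u\sum_{k<k'}x_{ku}x_{k'u}+\sum_sQ_s+\sum_kQ_k\Big]. \tag{5}$$

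**Theorem 3.** *If $\lambda>\sum_{k,u}w_kr_{ku}$, the decision parts of the ground states of $H$ are exactly the optimal schedules. Let $L_k$ and $L'_s$ be the bit lengths of the queue and power capacities. Then $H$ can be made 3-local with at most*

$$\sum_k\Big(\lceil2\sqrt{L_k}\rceil+\lceil\log|U|\rceil\Big)+\sum_s\Big(\lceil2\sqrt{L'_s}\rceil+\lceil\log|U_s|\rceil\Big)$$

*slack qubits, compared with $\sum_kL_k+\sum_sL'_s$ for binary slack.*

*Proof.* The $\alpha_u$ occur only inside squares, so every summand in the bracket of (5) is a nonnegative integer. The first sum vanishes exactly on conflict-free schedules, and on these each $\alpha_u$ is binary. By Theorem 1, the bracket can be made zero exactly when $x$ is feasible.

A nonzero bracket gives $H>0$, whereas the empty schedule attains $H=0$. Thus every ground state has a zero bracket. On such states, $H$ is minus the weighted throughput. The count follows from Theorem 1(a). ∎

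## IV. Test Instances

The lower bounds use three families. Each is the queue constraint of a single-flow MB-TFSA instance with nonbinding power budgets.

**Dyadic rates $I_\ell$ ($\ell\ge1$).** There are two *data items* of weight $2^i$ for each $0\le i<\ell$, and one *offset item* of weight $2^i$ for each $0\le i\le\ell$. The capacity is $2^{\ell+1}-1$. Thus $n=3\ell+1$ and $L=\ell+1$.

Write $z\in\{0,1\}^{2\ell}$ for the selection of data items, and $f(z)<2^L$ for its weight. For each integer $\theta\in[0,2^L)$, let $o_\theta$ be the selection of offset items with weight $2^L-1-\theta$. Then $(z,o_\theta)$ is feasible exactly when $f(z)\le\theta$.

**Dyadic rates with a switch $I_\ell^+$.** Add one item $x_0$ of weight $2^{\ell+1}$, and raise the capacity to $2^{\ell+2}-1$. Thus $n=3\ell+2$ and $L=\ell+2$. Setting $x_0=1$ recovers $I_\ell$. With $x_0=0$, every selection is feasible, because the other weights sum to $2^{\ell+2}-3$.

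**Uniform rates.** The constraint is $x_1+\dots+x_n\le n-1$.

## V. Evaluation Criteria

**Worst-Case Slack:** Let $S_d(n,L)$ be the least $m$ such that every inequality (1) with $n$ variables and $C<2^L$ has an exact degree-$d$ penalty with at most $m$ slack qubits.

**Worst-Case Pairwise Slack:** Define $S_d^{\rm pair}(n,L)$ in the same way, using only pairwise penalties.

Neither quantity restricts the size of the coefficients or the time needed to find them.

## VI. Results

### A. Lower Bound for Pairwise Penalties

The proof shows that different scales of unused capacity force linearly independent polynomials in the slack bits. It relies on an exchange identity.

**Lemma 3.** *Let $P$ be a multilinear polynomial of degree at most two that is nonnegative on a Boolean cube, and let $A$ be its homogeneous quadratic part. Let $z,z'$ be zeros of $P$ in the cube. For a bit string $\tau$, put $\tilde z=z\oplus\tau$ and $\tilde z'=z'\oplus\tau$. Let $e$ and $e'$ equal $z$ on the coordinates where $z=z'$, and equal $\tilde z$ and $\tilde z'$, respectively, elsewhere. Then*

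$$e+e'=z+z',\qquad e-e'=\tilde z-\tilde z',$$

$$A(\tilde z-\tilde z')-A(z-z')=2P(e)+2P(e')\ge0 .$$

*Proof.* The first two identities hold coordinatewise. With $\bar z=(z+z')/2$, every real vector $\delta$ satisfies

$$P(\bar z+\delta/2)+P(\bar z-\delta/2)=2P(\bar z)+A(\delta)/2.$$

Subtract the case $\delta=z-z'$ from the case $\delta=e-e'$. ∎

**Theorem 4.** *Suppose $I_\ell$ has an exact pairwise penalty of degree $d\ge2$ with $m$ slack qubits. Let $L=\ell+1$ and $N=\sum_{i=0}^{d-2}\binom mi$. Then*

$$64(m+1)N\ge L,\qquad\text{and hence}\qquad m\ge(L/64)^{1/(d-1)}-1 .$$

*Proof.* Write the penalty as $Q(z,o,y)$, and let $A_y$ be its homogeneous quadratic part in $z$. Since $Q$ is pairwise, $A_y$ does not depend on the offset $o$. Its coefficients are polynomials of degree at most $d-2$ in $y$.

**1. Fixing one slack state per scale.** Put $b=10(m+1)$, $J=\lceil L/b\rceil$, and $E_j=2^{\max(L-jb,\,0)}$ for $0\le j\le J$. A *$j$-block* is an integer interval $[iE_j,(i+1)E_j)$ inside $[0,2^L)$. There is one $0$-block, and the $J$-blocks are singletons. Each $(j-1)$-block is a union of at most $2^b$ $j$-blocks.

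For $1\le j\le J$, let $\theta_j(z)$ be the largest integer in the $j$-block containing $f(z)$. The point $(z,o_{\theta_j(z)})$ is feasible, so we can choose a slack state $y_j(z)$ at which $Q$ vanishes there.

By pigeonhole, the tuple $(y_1(z),\dots,y_J(z))$ has a constant value $(y_1,\dots,y_J)$ on a set $Z\subseteq\{0,1\}^{2\ell}$ of density $\eta\ge2^{-mJ}$. For $z\in Z$, put $P_{j,z}=Q(\,\cdot\,,o_{\theta_j(z)},y_j)$. This polynomial is nonnegative on the cube and has quadratic part $A_{y_j}$. Moreover:

> $(*)$ If $z,z'\in Z$ have weights in the same $j$-block, then both are zeros of $P_{j,z}$.

**2. Finding a translation that spreads the weights.** For a mask $\tau$, let $M_\tau$ count the distinct pairs $(f(z),f(z\oplus\tau))$ with $z,\,z\oplus\tau\in Z$. Each such pair determines the weight that $z$ selects outside the support of $\tau$, because

$$f(z)+f(z\oplus\tau)=f(\tau)+2\,(\text{weight selected outside}).$$

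It therefore also determines the weight selected inside.

Suppose the items inside have $\kappa_1$ distinct weights and those outside have $\kappa_0$. Distinct powers of two have distinct subset sums. Hence a uniform $z$ produces any given pair with probability at most $2^{-\kappa_0-\kappa_1}$.

For uniform $\tau$, each of the $\ell$ weight classes independently contributes 1 or 2 to $\kappa_0+\kappa_1$, with equal probability. Thus $\mathbb E_\tau\,2^{-\kappa_0-\kappa_1}=(3/8)^\ell$, and

$$\eta^2=\Pr_{z,\tau}[z\in Z,\ z\oplus\tau\in Z]\le(3/8)^\ell\max_\tau M_\tau .$$

Fix a maximizing $\tau$. Since $f$ takes at most $2^{\ell+1}$ values, there is a value $F$ for which

$$\Gamma=\{f(z\oplus\tau):\ z,\,z\oplus\tau\in Z,\ f(z)=F\}$$

satisfies

$$|\Gamma|\ge2^{-2mJ-1}(4/3)^\ell. \tag{6}$$

**3. Counting active scales.** Call $j\in\{1,\dots,J\}$ *active* if two elements of $\Gamma$ lie in the same $(j-1)$-block and differ by at least $2E_j$. Let $g$ be the number of active scales.

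If $j$ is inactive, then $\Gamma$ meets at most three $j$-blocks inside any $(j-1)$-block. If $j$ is active, it meets at most $2^b$. Consequently,

$$|\Gamma|\le2^{bg}\,3^J. \tag{7}$$

**4. Bounding the number of active scales.** For each active $j$, choose $z,z'\in Z$ with $f(z)=f(z')=F$ whose translates $\tilde z,\tilde z'\in Z$ have weights witnessing that $j$ is active. Define

$$\varphi_j(y)=A_y(\tilde z-\tilde z')-A_y(z-z'),$$

a polynomial of degree at most $d-2$ in $y$.

Let $1\le i<j$. By $(*)$, the points $z,z'$ are zeros of $P_{i,z}$, so Lemma 3 gives $\varphi_j(y_i)\ge0$. The weights of $\tilde z,\tilde z'$ share a $(j-1)$-block, and hence an $i$-block. So these points are zeros of $P_{i,\tilde z}$. Lemma 3, with the two pairs exchanged, gives $\varphi_j(y_i)\le0$. Thus $\varphi_j(y_i)=0$.

Now apply Lemma 3 to $P_{j,z}$ and $z,z'$. The points $e,e'$ satisfy

$$f(e)+f(e')=2F,\qquad |f(e)-f(e')|\ge2E_j.$$

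One of them therefore has weight at least $F+E_j>\theta_j(z)$. It is infeasible with the offset $o_{\theta_j(z)}$, so $P_{j,z}$ is positive there. Thus $\varphi_j(y_j)>0$.

The matrix $(\varphi_j(y_i))$, indexed by the active scales, is triangular with a positive diagonal. Hence the $\varphi_j$ are linearly independent. They lie in a space of dimension $N$, so $g\le N$.

**5. Combining the bounds.** Take logarithms in (6) and (7), and use $\log(4/3)>0.415$, $\log3<2$ and $J\le L/b+1$. This gives

$$0.415(L-1)-1\le bN+2(m+1)J\le10(m+1)N+L/5+2(m+1).$$

Since $(m+1)N\ge m+1\ge1$, it follows that $0.215L\le13.415\,(m+1)N$. Therefore $L\le64(m+1)N$. The last claim follows from $N\le(m+1)^{d-2}$. ∎

For $d=2$, this is a linear bound of the kind already obtained for comparison gates in [11].

### B. Lower Bound for All 3-Local Penalties

A general cubic penalty may contain products of three decision variables. These can be cancelled at the price of doubling the slack.

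**Theorem 5.** *Every exact cubic penalty for $I_\ell^+$ has $m\ge(\sqrt{L-1}-8)/16$ slack qubits, where $L=\ell+2$.*

*Proof.* Let $Q(x,x_0,y)$ be such a penalty, where $x$ lists the items of $I_\ell$. Define

$$Q'(x,y,y')=Q(x,1,y)+Q(\mathbf 1-x,0,y').$$

Both summands are nonnegative. The second can always be made zero by a choice of $y'$, because every selection with $x_0=0$ is feasible. Hence $Q'$ is an exact cubic penalty for $I_\ell$ with $2m$ slack qubits.

Since $Q$ is cubic, the coefficient of each product $x_ix_jx_k$ is a constant, independent of $x_0$ and $y$. The substitution $x\mapsto\mathbf 1-x$ negates that coefficient. All such products therefore cancel, and $Q'$ is pairwise. Theorem 4 gives $64(2m+1)^2\ge\ell+1=L-1$. ∎

### C. Optimal Slack Counts

**Corollary 1.** *For $3L\le n\le2^L$ and every fixed $d\ge2$,*

$$S_3(n,L)=\Theta\big(\sqrt L+\log n\big),\qquad S_d^{\rm pair}(n,L)=\Theta\big(L^{1/(d-1)}+\log n\big).$$

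*Proof.* The upper bounds come from Theorem 1 for $d\ge3$ and from binary slack for $d=2$.

For the lower bounds in $L$, pad $I_{L-1}$ or $I_{L-2}^+$ to $n$ variables with items of weight zero. Fixing the added variables to zero turns any penalty into one for the unpadded instance. Theorems 4 and 5 then apply.

The term $\log n$ follows from the degree argument of [10], applied to uniform rates. The product $\prod_yQ(x,y)$ vanishes on the cube except at $x=\mathbf 1$. Its multilinear form is therefore a positive multiple of $x_1\cdots x_n$, which gives $n\le d\,2^m$. The larger of the two lower bounds is at least half their sum. ∎

For arbitrary real data on $n$ variables, combine Lemma 1 with the same instances. The worst-case slack count lies between $\Omega(\sqrt n)$ and $O(\sqrt{n\log n})$ for cubic penalties. For QUBO, it lies between $\Omega(n)$ and $O(n\sqrt{\log n})$.

### D. Computational Resource Usage

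The table evaluates Theorem 1 for one queue constraint over $n=64$ resource units. Parentheses give $(q,\beta)$, and every entry is an exact encoding.

| Capacity bits $L$ | Binary slack | 3-local | 4-local |
|---|---|---|---|
| 16 | 16 | 13 (3, 4) | 12 (4, 2) |
| 32 | 32 | 17 (5, 6) | 14 (5, 3) |
| 64 | 64 | 22 (8, 8) | 16 (7, 3) |

The cubic encoding is strictly smaller than binary slack whenever $L\ge\nu+6$. It has $O(q(n+\beta)^2)$ Pauli terms, with $q=O(\sqrt L)$. Each term is a product of at most three $Z$ operators, so its QAOA phase uses at most four CNOT gates and one rotation. For integer data and fixed degree, the penalties (3) and (4) can be written down in polynomial time.

## VII. Discussions

### A. Findings

Moving from two-body to three-body terms changes the worst-case dependence of the slack on the capacity from $\log C$ to $\sqrt{\log C}$. Exactness is preserved, and no three-body penalty improves this order.

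The lower bounds have three limits:

- They concern a single constraint and do not address slack shared among several constraints.
- For $d\ge4$, they assume pairwise penalties.
- For arbitrary real data, they leave a factor of $\sqrt{\log n}$ open at degrees two and three.

### B. Practical Implications

The Hamiltonian (5) can replace the cost Hamiltonian of [1] in standard or layer-wise QAOA. The parameters $q$ and $\beta$ change the qubit count without changing the set of optimal schedules. The gain appears for finely resolved capacities, and not for the two-unit experiments of [1].

The saving has a cost. The number of Pauli terms grows by a factor of up to $O(\sqrt L)$, and the finest scale retains the original coefficient range. The reduction in Lemma 1 is an existence statement, for which we claim no efficient algorithm. We report no experiments and make no claim about QAOA success probabilities.

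## VIII. Conclusion and Outlook

This paper replaced single-factor rescaling in satellite flow scheduling with a lossless multi-scale encoding. Its 3-local form uses $O(\sqrt{\log C}+\log n)$ slack qubits per constraint, which is optimal in the worst case up to a constant factor. Its quadratic form improves asymptotically on binary slack for arbitrary real data. It remains open whether $O(n)$ slack qubits always suffice for a QUBO, and whether the exponent $1/(d-1)$ is optimal for unrestricted penalties of degree four and above.
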